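\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\WE}{\mathbb W_E}
\newcommand{\II}{\mathbb I}
\newcommand{\gh}{\operatorname{gh}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[The $p^d$-series and the Witt filtration]
{The $p^d$-series and the Witt filtration on Lubin--Tate space}
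\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $G$ be the universal deformation, over the Lubin--Tate ring $\cO$, of a formal group of height $n$ over a perfect field of characteristic $p$. We prove that the $d$th ideal $I_d$ of the Witt filtration of $\cO$ defines the locus
\[
 [p^d]_G(X)\equiv0\pmod{X^{p^{(n-1)d}+1}},
\]
and that $n$ specified coefficients of this series form a regular sequence generating $I_d$. This gives the geometric characterization asked for by Rezk, with no auxiliary lift, trace or recursion.

We also determine exactly when Taccani's trace characterization of the filtration holds for a source deformation over an arbitrary $p$-torsion-free ring. For $n\geq2$ we deduce that each stage is the intersection of two loci of isogeny targets. Finally, we give Witt polynomials for the $E$-typical Witt vectors of every $\cO$-algebra, and describe the Witt quotients of all perfect $\cO$-algebras by finite subgroups.
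\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p$, and let $G$ be the universal deformation of a one-dimensional commutative formal group $\Gamma/k$ of finite height $n\geq1$. It is defined over
\[
 \cO=W(k)[[u_1,\ldots,u_{n-1}]],\qquad \fm=(p,u_1,\ldots,u_{n-1}).
\]
The Witt filtration $\cO=I_0\supset I_1\supset\cdots$ comes from Morava $E$-theory: an element lies in $I_d$ if its $m$th total power operation vanishes modulo $\fm$ for $0<m<p^d$. Rezk asked whether this filtration can be characterized in purely geometric terms \cite[Introduction]{RezkWitt}. Taccani \cite{Taccani} recovered it from the trace pairings on the subgroup algebras of a chosen lift of $\Gamma$ to $W(k)$, and obtained a recursion for $I_d$.

We show that the filtration can be read off from multiplication by powers of $p$ on $G$. Choose any coordinate $X$ on $G$ and write
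\[
 [p^\nu](X)=\sum_{i\geq1}\gamma_{\nu,i}X^i,\qquad
 \rho_{\nu,j}=\gamma_{\nu,\,p^{n\nu-j}}\quad(0\leq j\leq n\nu).
\]

\begin{maintheorem}\label{thm:A}
Let $\nu\geq d\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_d=(\gamma_{\nu,i}:1\leq i\leq p^{n\nu-d})$.
\item The elements $\rho_{\nu,d},\ldots,\rho_{\nu,d+n-1}$ form a regular sequence, and
\[
 \boxed{I_d=(\rho_{\nu,d},\rho_{\nu,d+1},\ldots,\rho_{\nu,d+n-1}).}
\]
\item Modulo $I_d$, the series $[p^\nu](X)$ is a power series in $X^{p^{n\nu-d+1}}$.
\end{enumerate}
In particular, $\cO/I_d$ classifies the deformations $F$ of $\Gamma$ for which $F[p^d]$ contains the infinitesimal neighbourhood of order $p^{(n-1)d}$ of the identity.
\end{maintheorem}

The neighbourhood of order $N$ is the subscheme $X^{N+1}=0$, which does not depend on $X$. For $\nu=d=1$ one recovers the familiar description of $\fm$ by the coefficients of $X,X^p,\ldots,X^{p^{n-1}}$ in $[p](X)$. The range $\nu\geq d$ is optimal (Remark~\ref{rem:sharp}).

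Our second result gives the exact scope of the trace characterization. Let $\cO_d$ be the ring of deformations with a subgroup of order $p^d$, and let $s_d,t_d:\cO\to\cO_d$ classify the source and target of the universal isogeny
\[
 q_d(X)=\sum_{i\geq1}q_{d,i}X^i,\qquad h_d=q_{d,1}.
\]
Through $s_d$, the ring $\cO_d$ is free of finite rank $r_d$. For any ring homomorphism $z:\cO\to B$, put
\[
 M_{d,z}=\cO_d\otimes_{s_d,\cO,z}B,\qquad
 \tau_{d,z}(x)=t_d(x)\otimes1,\qquad
 \Theta_{d,z}=\Tr_{M_{d,z}/B}\circ\,\tau_{d,z}.
\]

\begin{maintheorem}\label{thm:B}
Let $n\geq2$, and let $z:\cO\to B$ be a homomorphism to a $p$-torsion-free ring with $pB\neq B$. For $d\geq0$ and $a\geq1$, the equality
\[
 I_a=\{x\in\cO:\Theta_{d,z}(xy)\in p^aB\text{ for all }y\in\cO\}
\]
holds if and only if
\[
 a\leq d+1\qquad\text{and}\qquad z(u_i)^{p^{d+1-a}}\in pB\quad(1\leq i<n).
\]
\end{maintheorem}

The equality in \cite[Theorem~A]{Taccani} is the sufficiency for $B=W(k)$, where the second condition is automatic. Theorem~\ref{thm:B} shows, for instance, that a lift to a discrete valuation ring of ramification index $e$ detects $I_a$ as soon as $p^{d+1-a}\geq e$. At height one the equality always holds, since $\cO_d=\cO$ and $I_a=(p^a)$.

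For a $W(k)$-algebra map $z:\cO\to W(k)$, put $J_{d,z}=\ker(\tau_{d,z})$. This ideal defines the locus of quotients of $z^*G$ by subgroups of order $p^d$. Taccani's recursion is $I_{d+1}=pI_d+J_{d,z}$. A second lift can replace the recursive term.

\begin{maincorollary}\label{cor:C}
Let $n\geq2$ and $d\geq0$, and let $z,z':\cO\to W(k)$ be local $W(k)$-algebra maps. Then
\[
 I_{d+1}=J_{d,z}+J_{d,z'}\quad\Longleftrightarrow\quad z\not\equiv z'\pmod{p^2}.
\]
\end{maincorollary}

The ideals $I_d$ are the values at $A=k$ of ideals $\II_d(A)$ in the $E$-typical Witt ring $\WE(A)$ of an $\cO$-algebra $A$. Our last result describes this whole filtered functor by isogenies. For each $j\geq0$, choose $y_{j,1},\ldots,y_{j,r_j}\in\cO$ whose images under $t_j$ form a source basis of $\cO_j$. Such elements exist by Section~\ref{sec:2.1}.

\begin{maintheorem}\label{thm:D}
There is a bijection $\prod_{j\geq0}A^{r_j}\simeq\WE(A)$, natural in the $\cO$-algebra $A$, under which $\II_a(A)$ consists of the families $b=(b_{j,l})$ with $b_{j,l}=0$ for $j<a$, and the ghost maps are
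\begin{equation}\label{eq:ghost}
 \boxed{\gh_d(b)=\sum_{j=0}^d\sum_{l=1}^{r_j}
 t_d(y_{j,l})\,q_{d,p^{d-j}}\otimes b_{j,l}^{\,p^{d-j}}
 \in\cO_d\otimes_{s_d,\cO}A.}
\end{equation}
These formulas and naturality determine the ring structure. If $A$ is a perfect $\mathbf F_p$-algebra with any $\cO$-algebra structure, and $z:\cO\to W(A)$ lifts this structure, then
\[
 \WE(A)/\II_{d+1}(A)\simeq M_{d,z}/(ph_d).
\]
\end{maintheorem}

For $A=k$ the last isomorphism is the second assertion of \cite[Theorem~A]{Taccani}. Here $\fm A$ need not vanish, so points at which the height drops are included.

The main step is an expansion of Witt vectors of $A[[X]]$ in fractional powers of $X$. We apply it to the total power operation of the coordinate. The coefficient of $X^{1/p^j}$ lies in the $j$th Witt ideal, and its leading component is an Euler class, so it generates the $j$th graded piece. Taking ghost components turns these coefficients into those of $q_d$, which gives \eqref{eq:ghost}. Naturality for the degree-$p^\nu$ self-map of $\mathbf{CP}^\infty$ relates them to those of $[p^\nu]$, which gives Theorem~\ref{thm:A}. For Theorem~\ref{thm:B} we show that, over any $p$-torsion-free base, the trace-divisibility ideals are generated by initial coefficients of $q_d$ (Theorem~\ref{thm:lattice}).

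\subsection*{Relation to previous work}
Burklund, Schlank and Yuan introduced $\WE$ with its filtration and proved the cofreeness theorem $\WE(k)\simeq\cO$ \cite{BSY}. Rezk determined the interaction of $I_d$ with $p$ and gave recursively defined generators at height two \cite{RezkWitt}. The closest earlier work is \cite{Taccani}. Sections~\ref{sec:5} and~\ref{sec:6} use its Euler norm computation and its form of Strickland's duality \cite{StricklandDuality}, both recalled in Proposition~\ref{prop:dual}. The idea of comparing lengths by means of that norm also comes from there. The proof of Theorem~\ref{thm:A} is independent of \cite{Taccani}. Taccani reports independent work on geometric descriptions of the filtration by Adepu, Choudhary and Kim \cite{ACK}. We have not had access to that preprint and cannot compare results with it.

The expansion in Section~\ref{sec:3} is modelled on the Deligne--Illusie description of the classical Witt vectors of a polynomial ring \cite[I.2]{Illusie}. The relation between power operations on a coordinate and isogenies is due to Ando and Ando--Hopkins--Strickland \cite{Ando,AHS}. Multiplication by $p$ serves as a Frobenius lift in \cite{Ando} and \cite{RezkCofree}, as it does in Section~\ref{sec:4}.

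\subsection*{Structure of the article}
Section~\ref{sec:2} collects the inputs, and Section~\ref{sec:3} constructs the Witt polynomials. Section~\ref{sec:4} proves Theorem~\ref{thm:A}. Section~\ref{sec:5} computes the trace lattices and completes Theorem~\ref{thm:D}. Section~\ref{sec:6} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. An example at height two appears in Section~\ref{sec:example} and Remark~\ref{rem:example}.

\section{Background and notation}\label{sec:2}

All rings are commutative, and $\phi$ denotes the Frobenius of an $\mathbf F_p$-algebra. Congruences between series are coefficientwise. The $\cO$-module structure on $\cO_d$ is given by $s_d$ unless we say otherwise.

\subsection{Subgroup algebras and the universal isogeny}\label{sec:2.1}

We use the following results of Strickland \cite[Sections~5 and~10]{StricklandSubgroups}; see also \cite[Section~3]{RezkCofree}. Deformations of $\Gamma$ with a subgroup of order $p^d$ are classified by a complete Noetherian local ring $(\cO_d,\fn_d)$ with residue field $k$. It is free over $\cO$, and the ranks satisfy
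\begin{equation}\label{eq:ranks}
 \sum_{d\geq0}r_dT^d=\prod_{i=0}^{n-1}(1-p^iT)^{-1}.
\end{equation}
Put $\ell_d=r_0+\cdots+r_{d-1}$, with $\ell_0=0$. The quotient by the universal subgroup is marked so that the quotient map deforms relative Frobenius. Using the coordinate $X$ on both sides, $q_d:s_d^*G\to t_d^*G$ therefore satisfies
\begin{equation}\label{eq:frob}
 q_d(X)\equiv X^{p^d},\qquad t_d(y)\equiv s_d(y)^{p^d}\pmod{\fn_d}\qquad(y\in\cO).
\end{equation}
A homomorphism between deformations is determined by its reduction to the residue field, so the first congruence characterizes $q_d$.

Put $R_d=\cO_d/\fm\cO_d$. The map $\cO\to R_d$ induced by $t_d$ is surjective \cite[Proposition~8.1]{RezkWitt}. Nakayama's lemma then provides the elements $y_{d,l}$ of the introduction.

The next lemma is classical; compare \cite{Lazard}.

\begin{lemma}\label{lem:lazard}
Let $g=\sum_{i\geq1}g_iX^i$ be a homomorphism of formal group laws over a $\mathbf Z_{(p)}$-algebra. Then $ig_i\in(g_1)$ for all $i$. For $i\geq2$, the ideal $(g_1,\ldots,g_{i-1})$ contains $pg_i$, and it contains $g_i$ if $i$ is not a power of $p$.
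\end{lemma}

\begin{proof}
Pulling back an invariant differential shows that $g'(X)$ is $g_1$ times a unit. Modulo $(g_1,\ldots,g_{i-1})$, the degree-$i$ part of the homomorphism identity reads $g_i\bigl((X+Y)^i-X^i-Y^i\bigr)=0$. The binomial coefficients occurring here generate $(p)$ if $i$ is a power of $p$, and the unit ideal otherwise.
\end{proof}

Since $q_{d,p^d}$ is a unit, the lemma shows that $h_d$ divides $p^d$.

\subsection{Witt vectors and their graded pieces}

Let $E$ be the Morava $E$-theory of $\Gamma$. We follow \cite[Sections~2--5]{RezkWitt}. For an $\cO$-algebra $A$, the ring $\WE(A)$ consists of the sequences $w=(w_m)_{m\geq0}$ with $w_m\in E^0B\Sigma_m\otimes_\cO A$, such that $w_0=1$ and $w_{i+j}$ restricts to $w_i\boxtimes w_j$ on $\Sigma_i\times\Sigma_j$. Multiplication is componentwise, and
\[
 (w+w')_m=\sum_{i+j=m}\Tr_{\Sigma_i\times\Sigma_j}^{\Sigma_m}(w_i\boxtimes w'_j).
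\]
The ideal $\II_d(A)$ is defined by $w_m=0$ for $0<m<p^d$, or equivalently for all $m$ not divisible by $p^d$. The ring $\WE(A)$ is complete and separated for this filtration.

For a space $Y$, total power operations give a natural ring map $P:E^0Y\to\WE(E^0Y)$. The case of a point makes every $\WE(A)$ an $\cO$-algebra. Cofreeness \cite[Theorem~3.4]{BSY} says that $\cO\to\WE(k)$ is an isomorphism. We use it to identify these rings, and put $I_d=\II_d(k)$.

Each $E^0B\Sigma_m$ is a local ring, finite free over $\cO$. The quotient of $E^0B\Sigma_{p^d}$ by the transfers from the subgroups $\Sigma_i\times\Sigma_{p^d-i}$, $0<i<p^d$, is $\cO_d$. The intersection $\mathcal J_d$ of the kernels of restriction to these subgroups is a free $\cO_d$-module of rank one, generated by the Euler class of the reduced complex permutation representation. These are \cite[Theorems~1.1, 8.6 and~9.2]{StricklandSymmetric}; see \cite[Remark~5.3]{Taccani} for arbitrary perfect $k$. Projecting $w_{p^d}$ to the quotient defines a ring map
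\[
 \gh_d:\WE(A)\longrightarrow\cO_d\otimes_\cO A,
\]
which sends $y\in\cO$ to $t_d(y)\otimes1$ \cite[Proposition~12.12]{AHS}.

The following is a form of \cite[Proposition~3.27]{BSY}.

\begin{lemma}\label{lem:graded}
The map $w\mapsto w_{p^d}$ is an isomorphism $\II_d(A)/\II_{d+1}(A)\simeq\mathcal J_d\otimes_\cO A$ of $\WE(A)$-modules, where $\WE(A)$ acts on the right-hand side through $\gh_d$.
\end{lemma}

\begin{proof}
The functor $\WE$ is corepresented by the graded algebra $\bigoplus_m\operatorname{Hom}_\cO(E^0B\Sigma_m,\cO)$, with product dual to restriction. This algebra is polynomial on generators whose degrees are powers of $p$ \cite[Section~3]{RezkWitt}. An element of $\II_d(A)$ is an algebra map to $A$ killing the generators of degree less than $p^d$. Its component $w_{p^d}$ is therefore an arbitrary linear map on the indecomposables of degree $p^d$, and it vanishes exactly when $w\in\II_{d+1}(A)$. These indecomposables form a finite free module with dual $\mathcal J_d$. Additivity and linearity follow from the formulas for the ring operations.
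\end{proof}

For $A=k$, the lemma identifies $I_d/I_{d+1}$ with $R_d$, on which $\cO$ acts through the surjection induced by $t_d$. Hence
\begin{equation}\label{eq:length}
 I_1=\fm,\qquad pI_d\subseteq I_{d+1},\qquad
 \operatorname{length}(\cO/I_d)=\ell_d.
\end{equation}
Moreover, an element of $I_d$ generates the $\cO$-module $I_d/I_{d+1}$ whenever its $p^d$th component generates $\mathcal J_d\otimes k$ over $R_d$. Since $\cO$ is complete and $\bigcap_NI_N=0$, Chevalley's lemma shows that every $\fm$-primary ideal contains some $I_N$.

\subsection{The power operation on the coordinate}

Identify $E^0\mathbf{CP}^\infty$ with $\cO[[X]]$, so that $P(X)\in\WE(\cO[[X]])$. Restriction to the base point shows that $P(X)$ maps to zero under $X\mapsto0$. We recall two standard facts \cite{Ando,AHS}.

\begin{lemma}\label{lem:PX}
One has $\gh_d(P(X))=q_d(X)$. Moreover, $P(X)_{p^d}\equiv\varepsilon_dX\pmod{X^2}$ for a generator $\varepsilon_d$ of the $\cO_d$-module $\mathcal J_d$.
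\end{lemma}

\begin{proof}
The operation $\gh_d\circ P$ is a natural ring map extending $t_d$. Naturality for the multiplication of $\mathbf{CP}^\infty$ makes $\gh_d(P(X))$ a homomorphism $s_d^*G\to t_d^*G$. The restriction of $P(X)_{p^d}$ to the trivial group is $X^{p^d}$, and $E^0B\Sigma_{p^d}$ is local. So this homomorphism is $X^{p^d}$ modulo $\fn_d$, and hence equals $q_d$.

Now restrict $X$ to $S^2=\mathbf{CP}^1$. The extended power $(S^2)^{\wedge m}_{h\Sigma_m}$ is the Thom space of the permutation representation $\mathbf C^m$. The external $m$th power of $X$ restricts to a generator on a fibre, so it is a Thom class. Its pullback along the diagonal $\mathbf C\subseteq\mathbf C^m$ is $P(X)_m\bmod X^2$. This pullback is $X$ times a unit multiple of the Euler class of $\mathbf C^m/\mathbf C$.
\end{proof}

In particular, $h_d$ is a unit multiple of the image $e_d\in\cO_d$ of this Euler class.

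\section{Fractional expansions and Witt polynomials}\label{sec:3}

For $w\in\II_j(A)$ and $b\in A$, put
\[
 w[b^{1/p^j}]=(b^{m/p^j}w_m)_{m\geq0}\in\II_j(A).
\]
No root of $b$ is needed, because $w_m=0$ unless $p^j$ divides $m$. The restriction identities and the ring operations are homogeneous in $m$. Hence this sequence is a Witt vector, and it depends $\WE(A)$-linearly on $w$.

Let $\alpha$ range over the nonnegative elements of $\mathbf Z[1/p]$, and let $p^{\delta(\alpha)}$ be the denominator of $\alpha$. For $w\in\II_{\delta(\alpha)}(A)$ we obtain $w[X^\alpha]=(X^{m\alpha}w_m)_m\in\WE(A[[X]])$. Define a set of formal series by
\[
 \mathcal R(A)=\Bigl\{\sum_\alpha c_\alpha x^\alpha:c_\alpha\in\II_{\delta(\alpha)}(A)\Bigr\}.
\]
Modulo $\II_N(A)$, such a series is an ordinary power series in $x^{1/p^N}$. Products, and substitution of a series without constant term into a power series, are defined by passing to the limit over $N$. Since $\delta(\alpha+\beta)\leq\max(\delta(\alpha),\delta(\beta))$, this makes $\mathcal R(A)$ a $\WE(A)$-algebra. Write $c_{\alpha,m}$ for the $m$th component of $c_\alpha$.

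\begin{proposition}\label{prop:expansion}
The map
\[
 \mathcal R(A)\longrightarrow\WE(A[[X]]),\qquad
 \sum_\alpha c_\alpha x^\alpha\longmapsto v=\sum_\alpha c_\alpha[X^\alpha],
\]
is an isomorphism of $\WE(A)$-algebras. The substitutions $X\mapsto X^{p^e}$ and $X\mapsto0$ correspond to $x\mapsto x^{p^e}$ and to taking the constant term. If $c_0=0$, then
\begin{equation}\label{eq:linear}
 v_{p^j}\equiv c_{1/p^j,\,p^j}\,X\pmod{X^2}\qquad(j\geq0).
\end{equation}
\end{proposition}

\begin{proof}
The ring $\WE(A[[X]])$ is the inverse limit of the rings $\WE(A[X]/X^N)/\II_N$. In the $N$th of these, only the finitely many terms with $\alpha<N$ and $\delta(\alpha)<N$ survive. Thus the sum converges. The identity $w[X^\alpha]\,w'[X^\beta]=(ww')[X^{\alpha+\beta}]$ shows that the map is an algebra homomorphism. The assertions about substitution hold term by term.

If all $c_\alpha$ lie in $\II_j(A)$, then $v\in\II_j(A[[X]])$ and
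\[
 v_{p^j}=\sum_{i\geq0}c_{i/p^j,\,p^j}\,X^i.
\]
Filter $\mathcal R(A)$ by the ideals of series with all coefficients in $\II_j(A)$. By this formula and Lemma~\ref{lem:graded}, the map on $j$th graded pieces is the isomorphism $(\mathcal J_j\otimes A)[[X]]\simeq\mathcal J_j\otimes A[[X]]$. Both filtrations are complete and separated, so the map is bijective.

If $c_0=0$, all positive components of all summands are divisible by $X$. Modulo $X^2$, the mixed terms in the addition formula then vanish, and the summands add componentwise. The $p^j$th component of $c_\alpha[X^\alpha]$ contributes to the linear term only for $\alpha=1/p^j$. This proves \eqref{eq:linear}.
\end{proof}

Apply the proposition to $P(X)$, with $A=\cO$, and let $\varrho_j\in\II_j(\cO)$ be the coefficient of $x^{1/p^j}$. Since $\gh_d(w[X^\alpha])=\gh_d(w)X^{p^d\alpha}$, Lemma~\ref{lem:PX} gives
\begin{equation}\label{eq:varrho}
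 (\varrho_j)_{p^j}=\varepsilon_j,\qquad
 \gh_d(\varrho_j)=
 \begin{cases}q_{d,p^{d-j}},&j\leq d,\\0,&j>d.\end{cases}
\end{equation}
We also write $\varrho_j$ for its image in $\II_j(A)$.

\begin{theorem}\label{thm:coordinates}
For every $\cO$-algebra $A$, each $w\in\WE(A)$ has a unique expression
\[
 w=\sum_{j\geq0}\sum_{l=1}^{r_j}y_{j,l}\,\varrho_j[b_{j,l}^{1/p^j}],\qquad b_{j,l}\in A.
\]
The coordinates $b_{j,l}$ are natural in $A$, and $w\in\II_a(A)$ if and only if they vanish for $j<a$. The ghost components of $w$ are given by \eqref{eq:ghost}. The resulting ring structure on $\prod_jA^{r_j}$ is the only natural one for which all the maps \eqref{eq:ghost} are ring homomorphisms.
\end{theorem}

\begin{proof}
The inner sum with index $j$ lies in $\II_j(A)$, and its $p^j$th component is $\sum_lt_j(y_{j,l})\varepsilon_j\otimes b_{j,l}$. The elements $t_j(y_{j,l})\varepsilon_j$ form an $\cO$-basis of $\mathcal J_j$. By Lemma~\ref{lem:graded}, these inner sums represent each class of $\II_j(A)/\II_{j+1}(A)$ exactly once. Successive approximation gives existence, uniqueness and the description of $\II_a(A)$. Naturality follows from uniqueness, and \eqref{eq:varrho} gives \eqref{eq:ghost}.

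The part of \eqref{eq:ghost} with $j=d$ is $h_d\sum_lt_d(y_{d,l})\otimes b_{d,l}$. If $A$ is $p$-torsion free, then $h_d$ is a nonzerodivisor in $\cO_d\otimes A$, so the ghost components determine the coordinates recursively. They therefore determine sums and products. Every $A$ is a quotient of a polynomial $\cO$-algebra, which gives the last assertion.
\end{proof}

\section{The Witt filtration from the multiplication series}\label{sec:4}

We now take $A=k$, so that $\mathcal R(k)$ consists of the series $\sum c_\alpha x^\alpha$ with $c_\alpha\in I_{\delta(\alpha)}$. Call such a series \emph{generating} if
\[
 I_j=(c_{1/p^j})+I_{j+1}\qquad\text{for all }j\geq0.
\]
Let $c(x)\in\mathcal R(k)$ correspond to the image $\overline P(X)$ of $P(X)$ in $\WE(k[[X]])$. It has no constant term. Since the first component of $\overline P(X)$ is $X$,
\begin{equation}\label{eq:cx}
 c(x)\equiv x\pmod\fm.
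\end{equation}

\subsection{The functional equation}

\begin{lemma}\label{lem:functional}
For every $\nu\geq1$ there is a generating series $c^{(\nu)}\in\mathcal R(k)$ with
\[
 [p^\nu](c(x))=c^{(\nu)}(x^{p^{n\nu}}).
\]
\end{lemma}

\begin{proof}
The $\cO$-algebra map $\overline P:\cO[[X]]\to\WE(k[[X]])\simeq\mathcal R(k)$ sends $X$ to $c(x)$. It is substitution of $c(x)$, because modulo each $I_N$ the order of $c(x)^i$ tends to infinity with $i$. Apply naturality of $P$ to the degree-$p^\nu$ self-map of $\mathbf{CP}^\infty$. It shows that $[p^\nu](c(x))$ is obtained from $\overline P(X)$ by the substitution $X\mapsto[p^\nu]_\Gamma(X)$ in each component.

Since $\Gamma$ has height $n$, we have $[p^\nu]_\Gamma(X)=g(X^{p^{n\nu}})$ with $g\in Xk[[X]]$ and $g'(0)\neq0$. Let $c^{(\nu)}$ correspond to the vector obtained from $\overline P(X)$ by $X\mapsto g(X)$. Proposition~\ref{prop:expansion} gives the stated equation. By \eqref{eq:linear} and Lemma~\ref{lem:PX}, the $p^j$th component of $c^{(\nu)}_{1/p^j}$ is $\varepsilon_j\otimes g'(0)$. This generates $\mathcal J_j\otimes k$ over $R_j$, so $c^{(\nu)}$ is generating.
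\end{proof}

\begin{proposition}\label{prop:shift}
For every $d\geq0$,
\begin{equation}\label{eq:shift}
 I_{d+n}\subseteq pI_d+I_{d+1}^2\subseteq\fm I_d.
\end{equation}
Consequently, the coefficients of $x^{1/p^d},\ldots,x^{1/p^{d+n-1}}$ in any generating series generate $I_d$.
\end{proposition}

\begin{proof}
Put $K=pI_d+I_{d+1}^2$. This ideal is $\fm$-primary, so it contains some $I_N$. Let $j\geq d$, and compare coefficients of $x^{1/p^j}$ modulo $K$ in
\[
 c^{(1)}(x^{p^n})=p\,c(x)+\sum_{i\geq2}\gamma_{1,i}\,c(x)^i.
\]
The term $p\,c(x)$ contributes an element of $pI_j$. For $i\geq2$, the term $c(x)^i$ contributes products of $i$ coefficients $c_\alpha$ with $0<\alpha<1/p^j$. Such an $\alpha$ has $\delta(\alpha)>j$, so these products lie in $I_{j+1}^2$. Thus $c^{(1)}_{1/p^{j+n}}\in K$, and
\[
 I_{j+n}\subseteq K+I_{j+n+1}\qquad(j\geq d).
\]
Iterating gives $I_{d+n}\subseteq K$. The $n$ listed coefficients of a generating series generate $I_d/I_{d+n}$, so they generate $I_d$ by Nakayama's lemma.
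\end{proof}

\subsection{Comparison with the \texorpdfstring{$p^\nu$}{p-power}-series}

We next show that replacing $c(x)$ by $x$ in Lemma~\ref{lem:functional} changes nothing modulo $\fm I_\nu$.

\begin{lemma}\label{lem:power}
Let $n\geq2$, $\nu\geq1$ and $s=(n-1)\nu+1$. If $S$ is an $\cO$-algebra and $f\equiv g\pmod{\fm S}$, then $f^{p^s}\equiv g^{p^s}\pmod{\fm I_\nu S}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ranks}, for $j\geq1$ the integer $\ell_j$ is the coefficient of $T^{j-1}$ in $U(T)/(1-p^{n-1}T)$, where
\[
 U(T)=(1-T)^{-1}\prod_{i=0}^{n-2}(1-p^iT)^{-1}.
\]
All coefficients of $U$ are positive, and each of its $n$ factors is at most $2$ at $T=p^{1-n}$. Hence
\[
 \ell_j<p^{(n-1)(j-1)}U(p^{1-n})\leq2^np^{(n-1)(j-1)}\leq p^{(n-1)j+1}.
\]
The bound $\ell_j<p^{(n-1)j+1}$ also holds for $j=0$. Since $\fm^{\ell_j}\subseteq I_j$ by \eqref{eq:length}, we obtain
\begin{equation}\label{eq:nilpotence}
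 \fm^{p^{(n-1)j+1}}\subseteq\fm I_j\qquad(j\geq0).
\end{equation}

It suffices to show that $\binom{p^s}{i}\fm^i\subseteq\fm I_\nu$ for $1\leq i\leq p^s$. The binomial coefficient has valuation $t=s-v_p(i)$, and $i\geq p^{s-t}$. If $t>\nu$, then $p^t\in pI_\nu$ by \eqref{eq:length}. If $t\leq\nu$, then $s-t\geq(n-1)(\nu-t)+1$, so \eqref{eq:nilpotence} gives
\[
 p^t\fm^i\subseteq p^t\fm I_{\nu-t}\subseteq\fm I_\nu.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:compare}
For every $n\geq1$ and $\nu\geq1$,
\begin{equation}\label{eq:compare}
 \boxed{[p^\nu](x)\equiv c^{(\nu)}(x^{p^{n\nu}})\pmod{\fm I_\nu}.}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:shift} we may work in the power series ring $(\cO/\fm I_\nu)[[x^{1/p^{\nu+n}}]]$. By Lemma~\ref{lem:functional}, the difference of the two sides is, up to sign,
\[
 \sum_{i\geq1}\gamma_{\nu,i}\bigl(c(x)^i-x^i\bigr).
\]
Suppose first that $n=1$. Then $\fm=(p)$, and \eqref{eq:cx} gives $c(x)^i\equiv x^i\pmod{pi}$. Lemma~\ref{lem:lazard} gives $i\gamma_{\nu,i}\in(p^\nu)\subseteq I_\nu$, so every summand vanishes.

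Now let $n\geq2$ and $s=(n-1)\nu+1$. Let $K\subseteq\cO$ be the ideal generated by the $\gamma_{\nu,i}$ with $p^s\nmid i$. The summands with $p^s\mid i$ vanish by \eqref{eq:cx} and Lemma~\ref{lem:power}. The others have coefficients in $\fm K$. Thus \eqref{eq:compare} holds modulo $\fm I_\nu+\fm K$. If $p^s\nmid i$, then
\[
 \delta(i/p^{n\nu})\geq n\nu-s+1=\nu,
\]
so the coefficient of $x^i$ on the right of \eqref{eq:compare} lies in $I_\nu$. It follows that $K\subseteq I_\nu+\fm K$. Nakayama's lemma gives $K\subseteq I_\nu$, and hence \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\nu\geq d$, Proposition~\ref{prop:compare} gives
\[
 \gamma_{\nu,i}\equiv c^{(\nu)}_{i/p^{n\nu}}\pmod{\fm I_d}.
\]
If $p^{n\nu-d+1}\nmid i$, then $\delta(i/p^{n\nu})\geq d$, and so $\gamma_{\nu,i}\in I_d$. This proves (iii).

For $d\leq j\leq d+n-1$ we have $j\leq n\nu$, and the congruence reads $\rho_{\nu,j}\equiv c^{(\nu)}_{1/p^j}$. By Proposition~\ref{prop:shift} and Nakayama's lemma, these $n$ elements generate $I_d$. They form a regular sequence, because $I_d$ is $\fm$-primary and $\cO$ is regular of dimension $n$. This proves (ii).

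The ideal in (i) is contained in $I_d$ by (iii), and it contains the generators in (ii). The final assertion is (i) for $\nu=d$.
\end{proof}

\begin{remark}\label{rem:sharp}
Part (i) fails whenever $\nu<d$. The ideal on its right is then either zero or contains $\gamma_{\nu,1}=p^\nu$, whereas $I_d\cap W(k)=p^dW(k)$ \cite[Introduction]{RezkWitt}. The shift by $n$ in \eqref{eq:shift} is also optimal for $d\geq1$: an inclusion $I_{d+n-1}\subseteq\fm I_d$ would give $n-1$ generators for the $\fm$-primary ideal $I_d$.
\end{remark}

\begin{remark}
If $[p]_\Gamma(X)=X^{p^n}$, then $c^{(\nu)}=c$, and \eqref{eq:compare} gives $c(x)=\lim_\nu[p^\nu](x^{1/p^{n\nu}})$. This is the series describing the projection to $G$ from its universal cover; compare \cite[Section~3.1]{ScholzeWeinstein}. By Proposition~\ref{prop:shift}, $I_{d+1}$ is the smallest ideal modulo which it is a power series in $x^{1/p^d}$.
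\end{remark}

\subsection{An example at height two}\label{sec:example}

Let $p=2$, and let $G$ be the formal group of the curve $y^2+uxy+y=x^3$ over $\cO=\mathbf Z_2[[u]]$, as in \cite{RezkHeightTwo}. In the coordinate $X=-x/y$,
\[
 \begin{aligned}
 [2](X)&=2X-uX^2-7X^4+O(X^5),\\
 [4](X)&=4X-6uX^2+4u^2X^3-(u^3+126)X^4+O(X^5).
 \end{aligned}
\]
Theorem~\ref{thm:A} gives $I_1=(2,u)$ and $I_2=(6u,\,u^3+126)$. The second ideal contains $2u$ and hence $252$. It therefore equals $(4,2u,u^3-2)$, in agreement with \cite[Example~8.14]{RezkWitt} and \cite[Section~3.1]{Taccani}.

\section{Trace lattices over arbitrary bases}\label{sec:5}

Fix $d\geq0$ and a homomorphism $z:\cO\to B$ to a $p$-torsion-free ring. Write $M=M_{d,z}$ and $\tau=\tau_{d,z}$.

\begin{proposition}[Taccani]\label{prop:dual}
The functional $\lambda_d(b)=p^{-d}\Tr_{\cO_d/\cO}(h_db)$ takes values in $\cO$, and the pairing $(b,b')\mapsto\lambda_d(bb')$ on $\cO_d$ is perfect. The norm of $h_d$ lies in $p^{\ell_d}\cO^\times$.
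\end{proposition}

\begin{proof}
As $h_d$ is a unit multiple of $e_d$, the first assertion is \cite[Proposition~5.2]{Taccani}. The norm divides a power of the prime element $p$ of $\cO$, so it is a unit times a power of $p$. The exponent can be computed at a $W(k)$-valued point, where it is $\ell_d$ by \cite[Lemma~5.5]{Taccani}.
\end{proof}

\subsection{The order of vanishing of the universal isogeny}

Define ideals of $\cO_d$ by
\[
 L_a=\begin{cases}
 (q_{d,i}:1\leq i\leq p^{d-a}),&0\leq a\leq d,\\
 (p^{a-d}h_d),&a\geq d.
 \end{cases}
\]
For $0\leq a\leq d$, put $f_a=q_{d,p^{d-a}}$ and $Q_a=\cO_d/(p,L_{a+1})$. By Lemma~\ref{lem:lazard}, the ideal $(p,L_{a+1})$ is generated by $p$ and the $q_{d,i}$ with $i<p^{d-a}$, and
\begin{equation}\label{eq:La}
 L_0=\cO_d,\qquad L_a=(f_a)+L_{a+1},\qquad pL_a\subseteq L_{a+1}.
\end{equation}

\begin{lemma}\label{lem:Q}
For $0\leq a\leq d$ there is an isomorphism of $\cO/p$-algebras
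\[
 Q_a\simeq\cO_a\otimes_{s_a,\cO,\phi^{d-a}}\cO/p,\qquad t_d(y)\longmapsto t_a(y)\otimes1.
\]
In particular, $Q_a$ is free over $\cO/p$ on the $r_a$ elements $t_d(y_{a,l})$.
\end{lemma}

\begin{proof}
The ring $Q_a$ classifies pairs $(F,H)$ in characteristic $p$ whose quotient isogeny is divisible by $X^{p^{d-a}}$. This says that $H$ contains the kernel $H'$ of the $(d-a)$-fold relative Frobenius of $F$. The marked quotient $F/H'$ is the base change of $F$ along $\phi^{d-a}$ \cite[Section~3]{RezkCofree}. Such subgroups $H$ correspond to the subgroups $H/H'$ of order $p^a$ in $F/H'$, and this correspondence preserves the marked quotient. So the two rings represent the same functor, compatibly with the target maps.
\end{proof}

\begin{proposition}\label{prop:exact}
For $0\leq a\leq d$, the following sequences are exact:
\begin{gather}
 0\longrightarrow Q_a\otimes_\cO B\xrightarrow{\,f_a\,}M/L_{a+1}M\longrightarrow M/L_aM\longrightarrow0,\label{eq:ex1}\\
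 0\longrightarrow M/L_aM\xrightarrow{\,p\,}M/L_{a+1}M\longrightarrow Q_a\otimes_\cO B\longrightarrow0.\label{eq:ex2}
\end{gather}
Hence $L_aM/L_{a+1}M$ is free over $B/pB$ on the elements $\tau(y_{a,l})f_a$.
\end{proposition}

\begin{proof}
By \eqref{eq:La}, both sequences are defined and right exact. First take $z=\operatorname{id}_\cO$, and measure lengths after localizing to the discrete valuation ring $\cO_{(p)}$. The module $Q_a$ has length $r_a$ by Lemma~\ref{lem:Q}. The module $\cO_d/L_{d+1}=\cO_d/(ph_d)$ has length $r_d+\ell_d=\sum_{a\leq d}r_a$ by Proposition~\ref{prop:dual}. This forces all the sequences \eqref{eq:ex1} to be exact after localization. Since $Q_a$ embeds in its localization, they are exact.

For $a\leq d+1$, the module $\cO_d/L_a$ is therefore an iterated extension of free $\cO/p$-modules. It embeds in its localization, which has length $\ell_a$. Because $\ell_{a+1}=\ell_a+r_a$, the same argument proves \eqref{eq:ex2}.

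For general $B$, torsion-freeness gives $\operatorname{Tor}_1^\cO(\cO/p,B)=0$. Hence $\operatorname{Tor}_1^\cO(-,B)$ vanishes on $Q_a$ and on $\cO_d/L_a$, and both sequences remain exact after tensoring with $B$.
\end{proof}

\begin{theorem}\label{thm:lattice}
For every $p$-torsion-free $\cO$-algebra $B$ and every $a\geq0$,
\[
 \boxed{\{b\in M:\Tr_{M/B}(bM)\subseteq p^aB\}=L_aM.}
\]
\end{theorem}

\begin{proof}
Call the left side $\Lambda_a$, and write $p^d=h_d\kappa$ in $\cO_d$. After base change, $\lambda_d$ is still perfect and $\Tr_{M/B}(b)=\lambda_d(\kappa b)$. Thus $b\in\Lambda_a$ if and only if $\kappa b\in p^aM$. For $a\geq d$, cancelling the nonzerodivisor $\kappa$ turns this into $b\in p^{a-d}h_dM$.

For $a<d$, use descending induction. We have $b\in\Lambda_a$ if and only if $pb\in\Lambda_{a+1}$. By \eqref{eq:ex2}, we also have $b\in L_aM$ if and only if $pb\in L_{a+1}M$.
\end{proof}

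\subsection{Witt quotients of perfect algebras}

In the present notation, formula \eqref{eq:ghost} for $\WE(B)$ reads
\begin{equation}\label{eq:ghostB}
 \gh_d(b)=\sum_{j=0}^d\sum_{l=1}^{r_j}\tau(y_{j,l})\,f_j\,b_{j,l}^{\,p^{d-j}}.
\end{equation}

\begin{theorem}\label{thm:perfect}
Put $A=B/pB$. For $0\leq a\leq d+1$, the map $\gh_d:\WE(B)\to M$ induces a ring homomorphism
\[
 \WE(A)/\II_a(A)\longrightarrow M/L_aM.
\]
It is injective if $A$ is reduced, and bijective if $A$ is perfect.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:coordinates}, the map $\WE(B)\to\WE(A)/\II_a(A)$ is surjective, and its kernel is defined by $b_{j,l}\in pB$ for $j<a$. Consider \eqref{eq:ghostB} for an element of this kernel. The terms with $j\geq a$ lie in $L_aM$. Since $p^{d-j}\geq d+1-j$, the terms with $j<a$ lie in $p^{d+1-j}L_jM\subseteq L_{d+1}M$. So the homomorphism exists, and it respects the two filtrations.

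For $j<a$, use the coordinates $b_{j,l}$ on $\II_j(A)/\II_{j+1}(A)$ and the basis of Proposition~\ref{prop:exact} on $L_jM/L_{j+1}M$. By \eqref{eq:ghostB}, the induced map $A^{r_j}\to A^{r_j}$ is $\phi^{d-j}$ in each coordinate. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Combine Theorem~\ref{thm:coordinates} with Theorem~\ref{thm:perfect} for $B=W(A)$ and $a=d+1$.
\end{proof}

A lift $z$ as in Theorem~\ref{thm:D} always exists, since a Frobenius lift on $\cO$ gives a ring map $\cO\to W(\cO)\to W(A)$.

\section{The exact range of trace detection}\label{sec:6}

Assume $n\geq2$, and keep the notation of Section~\ref{sec:5}. Put
\[
 \mathfrak e_d=\sum_{i\geq2}q_{d,i}\,s_d(\fm)^i\cO_d.
\]
The following lemma compares the generators of $I_{d+1}$ on the target of an isogeny with those of $I_1$ on its source.

\begin{lemma}\label{lem:firstorder}
For all sufficiently large $\nu$ and for $1\leq j\leq n$,
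\begin{equation}\label{eq:firstorder}
 t_d(\rho_{\nu,d+j})\equiv h_d\,s_d(\rho_{\nu,j})\pmod{\mathfrak e_d}.
\end{equation}
If $z(\fm)\subseteq pB$, then $\mathfrak e_dM\subseteq ph_d\fn_dM$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. For $d\geq1$, the ring $C=\cO_d/\mathfrak e_d$ is Artinian, because $q_{d,p^d}$ is a unit. Choose $N\geq1$ such that $t_d(I_N)$ vanishes in $C$. For $r\geq1$, taking $p$th powers turns a congruence modulo $\fn_d^r$ into one modulo $\fn_d^{r+1}$. So \eqref{eq:frob} gives an $s$ with $q_d(X)^{p^s}=X^{p^{d+s}}$ in $C[[X]]$. For large $\nu$, Theorem~\ref{thm:A}(iii) applied to $I_N$ shows that $[p^\nu]_{t_d^*G}$ is a power series in $X^{p^s}$ over $C$. Hence
\[
 [p^\nu]_{t_d^*G}(X^{p^d})=[p^\nu]_{t_d^*G}(q_d(X))=q_d\bigl([p^\nu]_{s_d^*G}(X)\bigr)
 \qquad\text{in }C[[X]].
\]
Compare coefficients of $X^{p^{n\nu-j}}$. On the left we obtain $t_d(\rho_{\nu,d+j})$. All coefficients of $[p^\nu]$ in degrees below $p^{n\nu}$ lie in $\fm$. On the right, the nonlinear terms of $q_d$ therefore contribute elements of $\mathfrak e_d$, and the linear term contributes $h_ds_d(\rho_{\nu,j})$. This proves \eqref{eq:firstorder}.

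For the second assertion we show that $p^iq_{d,i}\in ph_d\fn_d$ for $i\geq2$. Lemma~\ref{lem:lazard} gives $p^iq_{d,i}\in(p^{i-v_p(i)}h_d)$, and $i-v_p(i)\geq2$ except when $p=i=2$. In that case let $\beta$ be the coefficient of $XY$ in the group law of $G$. Then $\beta=\gamma_{1,2}\in\fm$, since $n\geq2$. The coefficient of $XY$ in the homomorphism identity for $q_d$ gives
\[
 2q_{d,2}=h_d^2\,t_d(\beta)-h_d\,s_d(\beta)\in h_d\fn_d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The image of $\tau$ spans $M$ over $B$. By Theorem~\ref{thm:lattice}, the equality in question is therefore
\begin{equation}\label{eq:detect}
 I_a=\tau^{-1}(L_aM).
\end{equation}
Put $A=B/pB$, a nonzero ring. For $a\leq d+1$, let $\zeta:\cO\to A$ be the reduction of $z$ followed by $\phi^{d+1-a}$. The condition on the $z(u_i)$ says that $\zeta(\fm)=0$.

\smallskip
\noindent\emph{Step 1: sufficiency.} Suppose that $a\leq d+1$ and $\zeta(\fm)=0$. Let $x\in I_i$ with $i\leq a$, and let $b_{j,l}\in\cO$ be the coordinates of $P(x)\in\WE(\cO)$. Their reductions are the coordinates of $x\in\WE(k)$, so $b_{j,l}\in\fm$ for $j<i$. By \eqref{eq:ghostB},
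\[
 \tau(x)=\sum_{j=0}^d\sum_l\tau(y_{j,l})\,f_j\,z(b_{j,l})^{p^{d-j}}.
\]
For $j<i$, the last factor is the $p^{a-1-j}$th power of an element of $pB$, so it is divisible by $p^{a-j}$. The terms with $j<i$ thus lie in $p^{a-j}L_jM\subseteq L_aM$. Taking $i=a$ gives $\tau(I_a)\subseteq L_aM$.

If $i<a$ and $x\notin I_{i+1}$, then some $b_{i,l}$ is a unit. Modulo $L_{i+1}M$, only the terms with $j=i$ remain, and their sum is nonzero by Proposition~\ref{prop:exact}. Hence $\tau(x)\notin L_aM$. This proves \eqref{eq:detect}.

\smallskip
\noindent\emph{Step 2: necessity of the condition on $z$.} From now on assume only that $\tau(I_a)\subseteq L_aM$. Since $p^{a-i}I_i\subseteq I_a$, Theorem~\ref{thm:lattice} gives
\begin{equation}\label{eq:lower}
 \tau(I_i)\subseteq L_iM\qquad(0\leq i\leq a).
\end{equation}
Suppose that $a\leq d+1$, and put $\mathfrak a=\zeta(\fm)A$. Under the identification $Q_0\otimes B=A$ of Lemma~\ref{lem:Q}, the element $\tau(y)$ becomes $z(y)^{p^d}$. So the case $i=1$ of \eqref{eq:lower} shows that the finitely generated ideal $\mathfrak a$ is nilpotent.

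Next pass to $Q_{a-1}\otimes B=\cO_{a-1}\otimes_{\cO,\zeta}A$, where $t_{a-1}(I_a)\otimes1=0$. Apply \eqref{eq:firstorder} with $a-1$ in place of $d$. Since $\rho_{\nu,a-1+j}\in I_a$, it gives
\[
 h_{a-1}\otimes\zeta(\rho_{\nu,j})\in\cO_{a-1}\otimes\mathfrak a^2\qquad(1\leq j\leq n).
\]
We claim that $h_{a-1}\notin\fm\cO_{a-1}$. This is clear for $a=1$. For $a\geq2$, Lemma~\ref{lem:Q} shows that $R_{a-1}/(h_{a-1})$ has dimension $r_{a-2}$, which is less than $r_{a-1}$ by \eqref{eq:ranks} because $n\geq2$. Thus $h_{a-1}$ is part of an $\cO$-basis of $\cO_{a-1}$, and $\zeta(\rho_{\nu,j})\in\mathfrak a^2$. The elements $\rho_{\nu,1},\ldots,\rho_{\nu,n}$ generate $\fm$ by Theorem~\ref{thm:A}. Hence $\mathfrak a=\mathfrak a^2$, and $\mathfrak a=0$.

\smallskip
\noindent\emph{Step 3: necessity of $a\leq d+1$.} Suppose that $a\geq d+2$. By \eqref{eq:lower}, Step~2 applies with $d+1$ in place of $a$ and gives $z(\fm)\subseteq pB$. Take $\nu$ large. By \eqref{eq:shift} we have $\rho_{\nu,n}\in I_n\subseteq(p)+\fm^2$. This element belongs to a minimal generating set of $\fm$, so $\rho_{\nu,n}\equiv p\xi\pmod{\fm^2}$ for a unit $\xi$. Lemma~\ref{lem:firstorder} now gives
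\[
 \tau(\rho_{\nu,d+n})\equiv ph_d\,z(\xi)\pmod{ph_d\fn_dM}.
\]
On the other hand $\rho_{\nu,d+n}\in I_{d+2}$, so the left side lies in $p^2h_dM$ by \eqref{eq:lower}. Cancelling the nonzerodivisor $ph_d$ shows that the unit $z(\xi)$ lies in $\fn_dM$. This is impossible, because $M/\fn_dM=B/z(\fm)B=A\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Take $B=W(k)$. Then $\tau:\cO\to M$ is surjective \cite[Proposition~3.3]{Taccani}. By \eqref{eq:detect}, we have $J_{d,z}\subseteq I_{d+1}$, and $\tau$ identifies $I_{d+1}/J_{d,z}$ with the free rank-one $M$-module $ph_dM$. Define
\[
 \chi_z:I_{d+1}\longrightarrow k,\qquad
 \chi_z(x)=\phi^{-d}\Bigl(\frac{\tau(x)}{ph_d}\bmod\fn_dM\Bigr).
\]
This map is $\cO$-linear by \eqref{eq:frob}. It is surjective, with kernel $J_{d,z}+\fm I_{d+1}$. By Nakayama's lemma, $J_{d,z}+J_{d,z'}=I_{d+1}$ if and only if $\chi_z$ and $\chi_{z'}$ are not proportional.

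Let $\dot z:\fm/\fm^2\to k$ be the functional $y\mapsto z(y)/p\bmod p$. For large $\nu$, Lemma~\ref{lem:firstorder} gives
\[
 \chi_z(\rho_{\nu,d+j})^{p^d}=\dot z(\rho_{\nu,j})\qquad(1\leq j\leq n),
\]
and likewise for $z'$. By Theorem~\ref{thm:A}, the arguments on the two sides generate $I_{d+1}$ and $\fm$, respectively. Thus $\chi_z$ and $\chi_{z'}$ are proportional exactly when $\dot z$ and $\dot z'$ are. Both of the latter send $p$ to $1$, so they are proportional exactly when they are equal. This means that $z\equiv z'\pmod{p^2}$.
\end{proof}

\begin{remark}[Two lifts in the height-two example]\label{rem:example}
In the model of Section~\ref{sec:example}, one has $\cO_1=\cO[b]/(b^3-ub-2)$ and $t_1(u)=u^2+3b-ub^2$ \cite{RezkHeightTwo}. For $z(u)=0$ and $z'(u)=2$, the characteristic polynomials of $t_1(u)$ give
\[
 J_{1,z}=(u^3-54),\qquad J_{1,z'}=(u^3-4u^2+18u-46).
\]
The two generators differ by $2v$, where $v=9u+4-2u^2$. Since $(v,u^3-54)=\fm$, the sum of the two ideals is $2\fm+(u^3-54)=I_2$.
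\end{remark}

\section*{Statement on the use of generative AI}

This article, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}
\raggedright

\bibitem{ACK} A.~Adepu, N.~Choudhary, and G.~Kim, \emph{Finite Quotient Towers and Geometric Witt Filtrations}, preprint, 19 October 2026; cited after \cite{Taccani}.

\bibitem{Ando} M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. \textbf{79} (1995), no.~2, 423--485.

\bibitem{AHS} M.~Ando, M.~J.~Hopkins, and N.~P.~Strickland, \emph{The sigma orientation is an $H_\infty$ map}, Amer. J. Math. \textbf{126} (2004), no.~2, 247--334.

\bibitem{BSY} R.~Burklund, T.~M.~Schlank, and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929v1, 2022.

\bibitem{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), no.~4, 501--661.

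\bibitem{Lazard} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem{RezkHeightTwo} C.~Rezk, \emph{Power operations for Morava $E$-theory of height $2$ at the prime $2$}, arXiv:0812.1320, 2008.

\bibitem{RezkWitt} C.~Rezk, \emph{The Witt filtration of Lubin--Tate deformation rings}, arXiv:2603.12490, 2026.

\bibitem{RezkCofree} C.~Rezk, \emph{Cofreeness of the Lubin--Tate deformation ring}, arXiv:2603.12492, 2026.

\bibitem{ScholzeWeinstein} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), no.~2, 145--237.

\bibitem{StricklandSubgroups} N.~P.~Strickland, \emph{Finite subgroups of formal groups}, J. Pure Appl. Algebra \textbf{121} (1997), no.~2, 161--208.

\bibitem{StricklandSymmetric} N.~P.~Strickland, \emph{Morava $E$-theory of symmetric groups}, Topology \textbf{37} (1998), no.~4, 757--779.

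\bibitem{StricklandDuality} N.~P.~Strickland, \emph{$K(n)$-local duality for finite groups and groupoids}, Topology \textbf{39} (2000), no.~4, 733--772.

\bibitem{Taccani} A.~Taccani, \emph{Integral trace duality and the Witt filtration on Lubin--Tate space}, arXiv:2610.18246, 2026.

\end{thebibliography}
\end{document}
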